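# A short proof of the limit theorem for class-accessible categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorny and Rosický proved that class-accessible categories and strongly class-accessible functors are closed under pseudopullbacks, inserters, equifiers and lax limits. We prove all of this at once, with the same cardinal bounds, from two elementary lemmas. The point is that the textbook argument for raising the index of accessibility already proves the limit theorem, provided the subsets it uses are closed under suitable functions of two variables.

## 1. Introduction

Categories are locally small, and $\lambda,\mu$ are infinite regular cardinals unless stated otherwise. A category is *class-$\lambda$-accessible* if it has small $\lambda$-filtered colimits and every object is such a colimit of $\lambda$-presentable objects. The $\lambda$-presentable objects may form a proper class, even up to isomorphism. A functor between such categories is *strongly class-$\lambda$-accessible* if it preserves $\lambda$-filtered colimits and $\lambda$-presentable objects. Omitting $\lambda$ means "for some $\lambda$".

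We take the main theorem of [CR] to be its limit theorem, which is the first result announced in its introduction. It consists of Propositions 3.1, 3.6 and 3.7 and Remark 3.8(1) there.

**Theorem 1 (Chorny–Rosický).**

(a) *The pseudopullback of strongly class-$\lambda$-accessible functors $F:\mathcal K\to\mathcal M$ and $G:\mathcal L\to\mathcal M$ is class-$\lambda^+$-accessible, and its projections are strongly class-$\lambda^+$-accessible.*

(b) *The same holds for the inserter of strongly class-$\lambda$-accessible functors $F,G:\mathcal K\to\mathcal L$, and for the equifier of natural transformations $\varphi,\psi:F\to G$.*

(c) *Inserters, equifiers and small lax limits of class-accessible categories and strongly class-accessible functors are class-accessible, with strongly class-accessible projections.*

### Previous proofs

For accessible categories, the limit theorem without a cardinal bound is due to Makkai and Paré [MP, 5.1.6]; see also [AR, §2.H]. Sharp bounds go back to a preprint of Ulmer [U], as explained in [P]. Raptis and Rosický [RR, 2.2] observed that the proof in [CR] gives the sharp bound for pseudopullbacks. An $\infty$-categorical version is in [K, §9.4.4].

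The most direct proofs I know that give the bound $\lambda^+$ are the following. The last two are written for accessible categories.

* Chorny and Rosický use three transfinite constructions inside canonical diagrams. The one for pseudopullbacks is a back-and-forth construction.
* Low [L, §§1–2] treats a pseudopullback as an inverter in a comma category. He combines the accessibility theorem for comma categories, a transfinite back-and-forth lemma, and a cofinality criterion for accessible subcategories.
* Positselski [P, §§3–4] uses one transfinite construction for equifiers and a harder one for inserters. He then shows that the resulting canonical diagrams are filtered and cofinal.

To reach the statement above, each of these also needs *index raising*, the fact that $\lambda$-accessible implies $\lambda^+$-accessible [AR, 2.11].

### What is new

The contribution is the proof, which absorbs the whole theorem into the index-raising step.

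| Needed in addition to index raising | [CR] | [L] | [P] | here |
|---|---|---|---|---|
| Further transfinite constructions | 3 | 1 | 2 | 0 |
| Canonical diagrams and their cofinality | yes | yes | yes | no |
| Comma-category theorem | no | yes | no | no |

Our only recursion builds a subset of a poset. It is the index-raising recursion with one extra clause. No morphism is chosen recursively: lifts are chosen once, independently of one another. The approximating diagram is explicit, and it is directed by inclusion of subsets.

The proof of Theorem 1 occupies §§2–3. The last two sections are complements. In §4 the same proof gives the sharp form of [U, RR, P] for class-accessible categories. In §5 we give a short proof of [CR, Theorem 4.9], the accessibility theorem for weak factorization systems.

The ingredients have familiar sources. Closing under witnesses is the Löwenheim–Skolem method; see [CKR] for a recent use in locally presentable categories. Lemma 2 is an analogue of Shchepin's spectral theorem [S], and it starts from Grothendieck's description of morphisms of ind-objects. Presenting limits by operations and equations is Ulmer's idea.

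### Background

We use two textbook facts, and no result of [CR].

**(F1)** Every small $\lambda$-filtered category receives a final functor from a $\lambda$-directed poset [AR, 1.5, 1.21]. So $\lambda$-filtered and $\lambda$-directed colimits are interchangeable.

**(F2)** In $\mathbf{Set}$, $\mu$-filtered colimits commute with $\mu$-small limits. Hence $\mu$-presentable objects are closed under retracts and under those $\mu$-small colimits that exist [AR, 1.16].

Here *$\mu$-small* means of cardinality less than $\mu$. As in [MP], write $\lambda\triangleleft\mu$ if $\lambda<\mu$ and, for every $\mu$-small set $Z$, the poset of $\lambda$-small subsets of $Z$ has a $\mu$-small cofinal family. We need two instances:

* $\lambda\triangleleft\lambda^+$: embed $Z$ in $\lambda$ and take the sets $Z\cap\alpha$ for $\alpha<\lambda$.
* $\lambda\triangleleft(2^\kappa)^+$ for $\kappa\ge\lambda$: take all $\lambda$-small subsets of $Z$.

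## 2. Two lemmas

Fix $\lambda\triangleleft\mu$ and a $\lambda$-directed poset $I$. The main case is $\mu=\lambda^+$.

A *rule* $h$ assigns a $\mu$-small subset $h(i,j)\subseteq I$ to each pair $i,j\in I$. Its *cover* is the poset
$$
C(h)=\{S\subseteq I:\ S\text{ is $\mu$-small and $\lambda$-directed, and } h(i,j)\subseteq S\text{ for all }i,j\in S\},
$$
ordered by inclusion. **An intersection of fewer than $\mu$ covers is a cover:** take the pointwise union of the rules.

Let $\mathcal L$ have $\lambda$-filtered colimits. For a diagram $A:I\to\mathcal L$ and a $\lambda$-directed subset $S\subseteq I$, put $A_S=\operatorname{colim}_{i\in S}A_i$. Unlabelled arrows such as $A_i\to A_S\to A_I$ are the canonical ones.

**Lemma 1.** *Every cover $C$ is $\mu$-directed and has union $I$. Moreover, $A_I=\operatorname{colim}_{S\in C}A_S$ for every $A:I\to\mathcal L$.*

*Proof.* Let $C=C(h)$. For the first assertion it suffices to show that every $\mu$-small $Z_0\subseteq I$ lies in a member of $C$.

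Define increasing sets $Z_\alpha$ for $\alpha\le\lambda$, taking unions at limit ordinals. To obtain $Z_{\alpha+1}$, add to $Z_\alpha$:

* an upper bound for each member of a $\mu$-small cofinal family of $\lambda$-small subsets of $Z_\alpha$;
* the elements of $h(i,j)$, for all $i,j\in Z_\alpha$.

All these sets are $\mu$-small, since $\mu$ is regular and $\lambda<\mu$. Every $\lambda$-small subset of $Z_\lambda$ lies in some $Z_\alpha$ with $\alpha<\lambda$. Hence $Z_\lambda\in C$.

A cocone on $(A_S)_{S\in C}$ is a family of cocones on the diagrams $A|_S$, compatible under restriction. Since $C$ is directed with union $I$, this is the same as a cocone on $A$. ∎

**Lemma 2.** *Let $A,B:I\to\mathcal L$ be diagrams with every $A_i$ $\lambda$-presentable.*

(a) *Every morphism $f:A_I\to B_I$ is the colimit of a natural transformation $(f_S:A_S\to B_S)_{S\in C}$ over some cover $C$.*

(b) *If two natural transformations $(f_S),(g_S)$ over a cover $C$ have the same colimit, then they agree on some cover $C'\subseteq C$.*

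*Proof.* (a) For each $i$, lift the composite $A_i\to A_I\xrightarrow{f}B_I$ to a map $u_i:A_i\to B_{s(i)}$. For $i\le j$, the maps
$$
A_i\xrightarrow{u_i}B_{s(i)}\qquad\text{and}\qquad A_i\to A_j\xrightarrow{u_j}B_{s(j)}
$$
become equal in $B_I$. Hence they become equal in $B_{t(i,j)}$ for some $t(i,j)\ge s(i),s(j)$. Put $h(i,j)=\{s(i),t(i,j)\}$ if $i\le j$, and $h(i,j)=\emptyset$ otherwise. Let $C=C(h)$.

For $S\in C$, the maps $A_i\xrightarrow{u_i}B_{s(i)}\to B_S$ with $i\in S$ are defined and form a cocone. They induce $f_S:A_S\to B_S$. The same formula for $S=I$ gives $f_I=f$.

Let $S\subseteq T$, with $T\in C$ or $T=I$. The composites $A_S\xrightarrow{f_S}B_S\to B_T$ and $A_S\to A_T\xrightarrow{f_T}B_T$ both restrict on $A_i$ to $A_i\xrightarrow{u_i}B_{s(i)}\to B_T$, so they are equal. Thus $(f_S)$ is natural, with colimit $f$.

(b) Given $i\in I$, choose $S\in C$ containing $i$. The restrictions of $f_S$ and $g_S$ to $A_i$ become equal in $B_I=\operatorname{colim}_{T\in C}B_T$. Hence they become equal in $B_{T(i)}$ for some $T(i)\in C$ containing $S$. By naturality, $f_T$ and $g_T$ agree on $A_i$ whenever $T(i)\subseteq T\in C$.

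Write $C=C(h)$, enlarge each $h(i,i)$ by $T(i)$, and let $C'$ be the resulting cover. For $T\in C'$, the maps $f_T$ and $g_T$ agree on $A_i$ for every $i\in T$. So they are equal. ∎

## 3. The limit theorem

An object of any of the limits in Theorem 1 is a family of objects, together with some morphisms, subject to some equations. We treat this situation directly.

Let $(\mathcal K_d)_{d\in D}$ be class-$\lambda$-accessible categories, and let $\mathcal K=\prod_d\mathcal K_d$. Call a pair of functors $F,G:\mathcal K\to\mathcal L$ *admissible* if:

* $\mathcal L$ has $\lambda$-filtered colimits, and $F$ and $G$ preserve $\lambda$-filtered colimits;
* $F$ sends componentwise $\lambda$-presentable objects to $\lambda$-presentable objects.

The category $\mathcal L$ may depend on the pair.

*Operations.* Fix admissible pairs $(F_p,G_p)_{p\in P}$. A *structure* $(X,x)$ is an object $X\in\mathcal K$ with morphisms $x_p:F_pX\to G_pX$ for $p\in P$. A morphism $(X,x)\to(Y,y)$ is a map $k:X\to Y$ with $G_pk\circ x_p=y_p\circ F_pk$ for all $p$. This defines a category $\Sigma$ with a forgetful functor $U:\Sigma\to\mathcal K$.

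*Equations.* Fix further admissible pairs $(F_q,G_q)_{q\in Q}$ and natural transformations $\varphi^q,\psi^q:F_qU\to G_qU$. Let $\mathcal E\subseteq\Sigma$ be the full subcategory of structures at which $\varphi^q=\psi^q$ for all $q$.

**Theorem 2.** *Suppose that $\lambda\triangleleft\mu$ and that $D,P,Q$ are $\mu$-small. Then $\mathcal E$ has $\lambda$-filtered colimits, computed componentwise, and is class-$\mu$-accessible. An object of $\mathcal E$ is $\mu$-presentable if and only if it is componentwise $\mu$-presentable.*

*Proof.* **Step 1: colimits.** Given a $\lambda$-filtered diagram of structures, form its colimit $Y$ in $\mathcal K$. The functors $F_p,G_p$ preserve this colimit, so the colimits of the structure maps make $Y$ the colimit in $\Sigma$. By naturality, the values of $\varphi^q,\psi^q$ at this structure are the colimits of their values on the diagram. So $\mathcal E$ is closed in $\Sigma$ under $\lambda$-filtered colimits.

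**Step 2: underlying objects.** Let $X\in\mathcal K$. Write each component as a $\lambda$-directed colimit of $\lambda$-presentable objects, and let $I$ be the product of the index posets. Then $I$ is $\lambda$-directed and $X=\operatorname{colim}_{i\in I}X_i$, with each $X_i$ componentwise $\lambda$-presentable.

Let $(F,G)$ be admissible and let $S$ belong to a cover of $I$. By (F2), $X_S$ is componentwise $\mu$-presentable and $FX_S=\operatorname{colim}_{i\in S}FX_i$ is $\mu$-presentable. If $X$ itself is componentwise $\mu$-presentable, then it is $\mu$-presentable in $\mathcal K$ by (F2). By Lemma 1 it is then a retract of some $X_S$. Therefore
$$
F\text{ sends componentwise $\mu$-presentable objects to $\mu$-presentable objects.}\tag{$*$}
$$

**Step 3: approximation.** Let $(X,x)\in\mathcal E$, and present $X$ as in Step 2. Apply Lemma 2(a) to each $x_p$, with $A_i=F_pX_i$ and $B_i=G_pX_i$, and intersect the covers. This gives a diagram of structures $(X_S,x_S)_{S\in C}$ with colimit $(X,x)$.

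Evaluating $\varphi^q$ and $\psi^q$ on this diagram gives two natural transformations $F_qX_S\to G_qX_S$. They have the same colimit, because $(X,x)\in\mathcal E$. Apply Lemma 2(b) for each $q$ and intersect again. On the resulting cover $C'$, every $(X_S,x_S)$ lies in $\mathcal E$. By Lemma 1,
$$
(X,x)=\operatorname{colim}_{S\in C'}(X_S,x_S)
$$
is a $\mu$-directed colimit of componentwise $\mu$-presentable objects of $\mathcal E$.

**Step 4: presentable objects.** Naturally in $(Y,y)$, the set $\mathcal E((X,x),(Y,y))$ is the equalizer of two maps
$$
\prod_{d\in D}\hom(X^d,Y^d)\rightrightarrows\prod_{p\in P}\hom(F_pX,G_pY),
$$
where $X^d,Y^d$ are the components. If $X$ is componentwise $\mu$-presentable, then every factor preserves $\mu$-filtered colimits in $(Y,y)$, by Step 1 and $(*)$. So $(X,x)$ is $\mu$-presentable by (F2). With Step 3, this shows that $\mathcal E$ is class-$\mu$-accessible.

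Conversely, a $\mu$-presentable $(X,x)$ is a retract of some $(X_S,x_S)$ by Step 3. So it is componentwise $\mu$-presentable. ∎

**Proof of Theorem 1.** Let $\lambda\triangleleft\mu$. Theorem 2 with one factor and $P=Q=\emptyset$ says that class-$\lambda$-accessible categories are class-$\mu$-accessible. Thus the projections $\mathcal E\to\mathcal K_d$ in Theorem 2 are always strongly class-$\mu$-accessible.

Every functor used below is a product projection followed by a strongly class-$\lambda$-accessible functor. Hence all the pairs are admissible.

(a) An object of the pseudopullback is a triple $(K,L,M)\in\mathcal K\times\mathcal L\times\mathcal M$ with isomorphisms $f:FK\to M$ and $g:GL\to M$. Use the four operations $f$, $g$, $f':M\to FK$ and $g':M\to GL$. Use the four equations saying that $f'$ and $g'$ are inverse to $f$ and $g$. Take $\mu=\lambda^+$.

(b) The inserter has one operation $FX\to GX$ and no equation. The equifier has no operation and one equation $\varphi_X=\psi_X$. Take $\mu=\lambda^+$.

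(c) By $(*)$, a strongly class-$\lambda$-accessible functor is strongly class-$\mu$-accessible whenever $\lambda\triangleleft\mu$. Passing to $(2^\kappa)^+$ for a large $\kappa$, we may therefore assume that one cardinal $\lambda$ serves for the whole diagram. Inserters and equifiers are then covered by (b).

Let $H$ be a diagram indexed by a small category or 2-category $J$. An object of its lax limit consists of objects $X^d\in Hd$ and operations $x_u:Hu(X^d)\to X^e$ for $u:d\to e$. The equations are
$$
x_{\mathrm{id}}=\mathrm{id},\qquad x_{vu}=x_v\circ Hv(x_u),\qquad x_u=x_{u'}\circ(H\gamma)_{X^d}\quad\text{for }\gamma:u\Rightarrow u'.
$$
Both sides of each equation are natural in $(X,x)$. Apply Theorem 2 with any $\mu$ such that $\lambda\triangleleft\mu$ and $J$ has fewer than $\mu$ cells. For the opposite convention on lax limits, reverse the $x_u$. ∎

**Remark.** Theorem 2 does not require $G_p$ or $G_q$ to preserve presentable objects. For accessible categories this asymmetry appears in [P]. For class-accessible categories it goes beyond the statements in [CR], since a class-accessible functor need not be strongly class-accessible. For example, the coalgebras of any endofunctor of a class-$\lambda$-accessible category that preserves $\lambda$-filtered colimits form a class-$\lambda^+$-accessible category.

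## 4. The sharp form

The results of [U, RR, L, P] assume only $\mu$-accessibility, together with some colimits of shorter length. The same proof covers this setting.

**Theorem 3.** *Let $\mu$ be regular and let $\lambda<\mu$ be any infinite cardinal. Call $\mu$-filtered colimits and colimits of $\lambda$-indexed chains "distinguished". Define $\mathcal E$ as in §3, with $D,P,Q$ $\mu$-small, under the following hypotheses instead:*

* *each $\mathcal K_d$ is class-$\mu$-accessible;*
* *each $\mathcal K_d$ and each target $\mathcal L$ has distinguished colimits, and both functors of each pair preserve them;*
* *the first functor of each pair sends componentwise $\mu$-presentable objects to $\mu$-presentable objects.*

*Then $\mathcal E$ has distinguished colimits, computed componentwise, and is class-$\mu$-accessible. Its $\mu$-presentable objects are exactly the componentwise $\mu$-presentable ones.*

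*Proof.* Take $I$ to be $\mu$-directed, and take the $A_i$ and the components of the $X_i$ to be $\mu$-presentable. In the definition of a cover, replace "$S$ is $\lambda$-directed" by "there is a monotone map $\lambda\to S$ with cofinal image". Then $A_S$ is the colimit along that chain, so it exists and our functors preserve it.

In Lemma 1, replace the first clause of the recursion by adding a single upper bound $z_\alpha$ of $Z_\alpha$. The $z_\alpha$ form a cofinal chain in $Z_\lambda$, and $Z_\lambda$ is closed under $h$ because $\lambda$ is a limit ordinal. So $Z_\lambda\in C$.

The rest of Lemma 1, Lemma 2 and Steps 2–4 are unchanged. Step 1 applies to both kinds of distinguished colimit. ∎

If the $\mathcal K_d$ are $\mu$-accessible, there is only a set of componentwise $\mu$-presentable structures up to isomorphism, so $\mathcal E$ is $\mu$-accessible. This recovers [RR, 2.2] and [P, Theorems 3.1 and 4.1].

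## 5. The right class of a weak factorization system

This section is independent of §§2–4. Theorem 4.9 of [CR] is proved there by a further transfinite iteration. That iteration can also be dropped, using the standard factorization argument that goes back to Lenzing (see [P, §1]). The following statement includes that theorem.

**Theorem 4.** *Let $\mathcal K$ be class-$\lambda$-accessible, with a weak factorization system $(\mathcal L,\mathcal R)$. Let $\mathcal A\subseteq\mathcal K^\to$ be the full subcategory of arrows between $\lambda$-presentable objects. Suppose that:*

* *$\mathcal R$ is the class of arrows with the right lifting property against some class $\mathcal C\subseteq\mathcal A$;*
* *every arrow in $\mathcal A$ has an $(\mathcal L,\mathcal R)$-factorization through a $\lambda$-presentable object.*

*Then $\mathcal R$ is class-$\lambda$-accessible, and its inclusion in $\mathcal K^\to$ preserves $\lambda$-filtered colimits and $\lambda$-presentable objects.*

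*Proof.* By (F2), the objects of $\mathcal A$ are $\lambda$-presentable in $\mathcal K^\to$. So a square from a member of $\mathcal C$ to a $\lambda$-filtered colimit of members of $\mathcal R$ factors through one of them, where it has a diagonal. Thus $\mathcal R$ is closed under $\lambda$-filtered colimits.

Let $f\in\mathcal R$. Write its domain and codomain as $\lambda$-directed colimits of $\lambda$-presentable objects $A_i$ and $B_j$. Let $N$ be the set of triples $(i,j,g)$ with $g:A_i\to B_j$ compatible with $f$. Put $(i,j,g)\le(i',j',g')$ if $i\le i'$, $j\le j'$ and the resulting square commutes.

To bound fewer than $\lambda$ triples, choose any sufficiently large $i'$, choose a lift $g':A_{i'}\to B_{j'}$, and enlarge $j'$ until all the squares are defined and commute. Hence $N$ is $\lambda$-directed and both its projections are cofinal. So $f=\operatorname{colim}_{n\in N}g_n$, where $g_n$ is the arrow in the triple $n$.

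For $a\in\mathcal A$ we have $\hom(a,f)=\operatorname{colim}_n\hom(a,g_n)$. Therefore the possibly large category $\mathcal A\downarrow f$ is $\lambda$-filtered, and $N\to\mathcal A\downarrow f$ is final.

Factor $g_n=r_nl_n$ with $l_n\in\mathcal L$ and $r_n\in\mathcal R\cap\mathcal A$. Lifting $l_n$ against $f$ factors $g_n\to f$ as $g_n\to r_n\to f$. So every object of $\mathcal A\downarrow f$ maps into the small full subcategory on the objects $r_n\to f$. A full subcategory of a $\lambda$-filtered category with this property is $\lambda$-filtered and final.

Thus $f$ is a small $\lambda$-filtered colimit of the $r_n$, which are $\lambda$-presentable both in $\mathcal K^\to$ and in $\mathcal R$. If $f$ is $\lambda$-presentable in $\mathcal R$, it is a retract of some $r_n$, and so it is $\lambda$-presentable in $\mathcal K^\to$. ∎
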